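\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\kk{\Bbbk}
\def\ZZ{\mathbb Z}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\cZ{\mathcal Z}
\def\cB{\mathcal B}
\def\g{\mathfrak g}
\def\one{\mathbf 1}
\def\ot{\otimes}
\def\Qu{\mathrm Q\mathbf u_q(\mathfrak g)}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Ind}{Ind}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

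\begin{document}
\title{Genuine doubles of quasi-Hopf algebras of diagonal type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sufficient conditions for a quasi-Frobenius-Lusztig kernel to be genuine were stated in \cite{LVZ}. We prove an exact criterion for the doubles $D(\cB(V)\#H)$, where $H$ is any finite dimensional quasi-Hopf algebra and $\cB(V)$ is a finite dimensional Nichols algebra of diagonal type. If $V$ is restricted, this double is genuine if and only if $D(H)$ is. Without that hypothesis the criterion is false, already for a basic quasi-Hopf algebra of dimension $32$.
\end{abstract}
\maketitle

\section{Introduction}

A quasi-Hopf algebra is called \emph{genuine} if it is not twist equivalent to a Hopf algebra. Quasi-Hopf forms of small quantum groups occur as Drinfeld doubles \cite{Liu,LVZ} and in the study of quantum groups at even roots of unity \cite{GLO,Ne}. One would like to know when the reassociator in such a construction is really needed.

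For the double $\Qu$ of the half small quasi-quantum group $A_q(\g)$ of \cite{EG1}, Etingof and Gelaki \cite{EG2} gave conditions under which it is not needed. Liu \cite{Liu} found genuine doubles in rank one. Liu, Van Oystaeyen and Zhang \cite{LVZ} stated sufficient conditions for $\Qu$ to be genuine, using one-dimensional modules. They asked for a complete list, and for a way to decide the question for other quasi-Hopf algebras.

The algebra $A_q(\g)$ is a bosonization $A=\cB(V)\#H$ of a Nichols algebra over a semisimple quasi-Hopf algebra $H$. For commutative twisted doubles of groups, such as this $D(H)$, genuineness is well understood \cite{LN,LL}. It is also known that a radically graded quasi-Hopf algebra is genuine exactly when its part of degree zero is \cite[Prop.~4.1]{YZ}. This suggests the general criterion
\begin{equation}\label{crit}
D(\cB(V)\#H)\text{ is genuine}\iff D(H)\text{ is genuine}.
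\end{equation}
The implication $\Rightarrow$ is formal. The converse is not, since $\Rep D(H)$ is in general not a subcategory of $\Rep D(A)$.

Let $V=\bigoplus V_i$ be a sum of one-dimensional $D(H)$-modules with finite dimensional Nichols algebra, and let $N_i$ be the order of the self-braiding of $V_i$. We call $V$ \emph{restricted} if every $V_i^{\ot N_i}$ is trivial. Our main result, Theorem \ref{main}, is that \eqref{crit} holds for every restricted $V$ over every finite dimensional quasi-Hopf algebra $H$. The base $H$ need not be commutative or semisimple, and no orders $N_i$ are excluded. When $D(H)$ is commutative and semisimple, the hypothesis is needed only at the prime $2$, and the criterion becomes a test on a quadratic form (Theorem \ref{two}). We also show that \eqref{crit} is false in general. Every diagonal braiding with finite dimensional Nichols algebra and a vertex labelled $-1$ leads to a counterexample (Proposition \ref{exotic} and Theorem \ref{false}).

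The proof of the main result deforms a fiber functor over the center of De Concini and Kac \cite{DK}, in the form given by Angiono \cite{An}. It uses two known ideas. One is to study a finite dimensional Hopf algebra through a central extension of finite global dimension, as Negron and Pevtsova do \cite{NP}. The other is the action of Yetter-Drinfeld modules on modules over a braided Heisenberg double \cite{La}.

Section 2 collects the background. In Section 3 we introduce a two-parameter family of algebras joining the Drinfeld double to the Heisenberg double. Section 4 contains the deformation argument, which applies to all semisimple module categories. Section 5 constructs the fiber functors behind the counterexamples. In Section 6 we deduce the results on twist equivalence and, as an application, correct the list of \cite{LVZ}.

The field $\kk$ is algebraically closed of characteristic $0$. We follow \cite{EGNO} for tensor categories and suppress associativity constraints. Module categories are nonzero and have finitely many simple objects, whose number is the \emph{rank}. We write $\dim$ for Frobenius-Perron dimension and $\len$ for length.

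\section{Preliminaries}

In this section we translate the question into categorical terms and state the facts on Nichols algebras that we need.

\subsection{Fiber functors}
A finite dimensional quasi-Hopf algebra $A$ is twist equivalent to a Hopf algebra if and only if $\Rep A$ has a fiber functor. A fiber functor is the same as a semisimple module category of rank one. See \cite[Ch.~5 and 7]{EGNO}.

By the theorem of Joyal and Street \cite[\S8.4]{EGNO}, the pointed braided fusion categories are the categories $\cC(\Gamma,\theta)$, where $\Gamma$ is a finite abelian group and the quadratic form $\theta:\Gamma\to\kk^*$ is the self-braiding. Every homomorphism preserving the forms lifts to a braided tensor functor. Put $b(x,y)=\theta(x+y)/\theta(x)\theta(y)$, and let $\Gamma_2$ be the Sylow $2$-subgroup of $\Gamma$. The next lemma is well known.

\begin{lemma}\label{pointed}
$\cC(\Gamma,\theta)$ has a fiber functor if and only if $\theta(x)^{\ord x}=1$ for all $x\in\Gamma$. It suffices to test $x\in\Gamma_2$.
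\end{lemma}
\begin{proof}
A fiber functor trivializes the associator. The braiding is then a bicharacter, and the condition follows. Conversely, assume the condition and write $\Gamma=\bigoplus\langle x_i\rangle$. Define $r(x_i,x_j)$ to be $b(x_i,x_j)$, $\theta(x_i)$ or $1$ according as $i<j$, $i=j$ or $i>j$. This gives a bicharacter with $r(x,x)=\theta(x)$, so the category has a model with trivial associator.

If $x$ has order $k$, then $\theta(x)^{2k}=\theta(x)^{k^2}=1$. So the condition is automatic on the odd part of $\Gamma$, which is orthogonal to $\Gamma_2$.
\end{proof}

\subsection{Diagonal objects and doubles}
Let $\cC$ be a braided finite tensor category with braiding $c$.

\begin{definition}
An object $V=V_1\oplus\dots\oplus V_m$ of $\cC$ is \emph{diagonal} if the $V_i$ are invertible and the Nichols algebra $\cB(V)$ has finite length. Define scalars
\[ q_i=c_{V_i,V_i},\qquad p_{ij}=c_{V_j,V_i}c_{V_i,V_j},\]
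and put $N_i=\ord q_i\ge2$. We say that $V$ is \emph{of Cartan type} if $p_{ij}^{N_i}=1$ for all $i,j$. We say that $V$ is \emph{restricted} if $V_i^{\ot N_i}\cong\one$ for all $i$.
\end{definition}

A restricted object is of Cartan type. Let $\cY(\cC,V)$ be the category of Yetter-Drinfeld modules over $\cB(V)$ in $\cC$. It has a forgetful tensor functor to $\cC$.

Let $H$ be a finite dimensional quasi-Hopf algebra and let $V$ be a diagonal object of $\cZ(\Rep H)=\Rep D(H)$. The bosonization $A=\cB(V)\#H$ is a quasi-Hopf algebra whose modules are the $\cB(V)$-modules in $\Rep H$ \cite{BN}. We recall the standard description of its double.

\begin{lemma}\label{double}
$\Rep D(A)\simeq\cY(\Rep D(H),V)$ as tensor categories.
\end{lemma}
\begin{proof}
Let $X$ be a Yetter-Drinfeld module with coaction $\delta$, and let $M\in\Rep A$ have action $\rho$. The usual formula $(\rho\ot1)(1\ot c_{X,M})(\delta\ot1)$ makes $X$ an object of $\cZ(\Rep A)$. The resulting tensor functor is fully faithful: the trivial $\cB(V)$-modules $M$ recover $c_{X,-}$, and the regular module recovers $\delta$. Both categories have dimension $(\dim A)^2$, by \cite[Thm.~6.2]{Sh} and \cite[Thm.~7.16.6]{EGNO}. So the functor is an equivalence \cite[\S6.3]{EGNO}.
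\end{proof}

\subsection{Distinguished pre-Nichols algebras}
Let $\chi$ be a bicharacter of $\ZZ^m=\bigoplus\ZZ\alpha_i$ whose Nichols algebra $B$ is finite dimensional and of Cartan type. The roots of $B$ form an ordinary finite root system \cite{He}. Its Cartan matrix $(a_{ij})$ satisfies $\chi(\alpha_i,\alpha_j)\chi(\alpha_j,\alpha_i)=\chi(\alpha_i,\alpha_i)^{a_{ij}}$, and $N_\beta=\ord\chi(\beta,\beta)$ is invariant under the Weyl group.

In a graded braided Hopf algebra generated by primitive elements $x_i$, we write $x_i\ot\partial_i(x)$ and $\partial_i'(x)\ot x_i$ for the corresponding components of $\Delta(x)$. We write $|x|$ for the degree of $x$.

\begin{theorem}[{\cite[\S\S3--4, especially Thms.~3.6 and 4.13]{An}}]\label{angiono}
There is a $\ZZ^m$-graded braided Hopf algebra $\widetilde B$, generated by primitive elements $x_i$ and having root vectors $x_\beta$ for $\beta>0$, with the following properties.
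\begin{enumerate}
\item The ordered monomials in the $x_\beta$ form a basis, and $\widetilde B$ has a filtration whose associated graded algebra is a quantum affine space.
\item The $x_\beta^{N_\beta}$ generate a Hopf subalgebra. Its homogeneous elements $z$ satisfy $\partial_iz=\partial_i'z=0$ and $zx=\chi(|z|,|x|)xz$.
\item $\widetilde B$ is free of finite rank over this subalgebra, and $B=\widetilde B/(x_\beta^{N_\beta}:\beta>0)$.
\end{enumerate}
\end{theorem}

\section{The algebras $u(a,b)$ and $U(a,b)$}

In this section we fix a diagonal object $V\in\cC$ and place $\cY=\cY(\cC,V)$ in a family of categories.

Let $n_i$ be the least positive multiple of $N_i$ with $V_i^{\ot n_i}\cong\one$, and put $\Pi=\bigoplus(\ZZ/n_i)\alpha_i$. Let $q_{ij}$ be $p_{ij}$, $q_i$ or $1$ according as $i<j$, $i=j$ or $i>j$. These scalars define a bicharacter $\chi$ of $\Pi$, and hence a braiding on the category $\mathcal V$ of $\Pi$-graded vector spaces. Choose a braided tensor functor $\mathcal V\to\cC$ sending the line of degree $\alpha_i$ to $V_i$. Through it, we regard every $\Pi$-graded algebra as an algebra in $\Ind\cC$.

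Let $B^+$ be the Nichols algebra of $(q_{ij})$, with generators $E_i$. Let $B^-$ be that of $(q_{ji}^{-1})$, with generators $F_i$. For scalars $a,b$, let $u(a,b)$ be generated by $B^+$, $B^-$ and commuting elements $K_i$, subject to
\begin{gather}
K_i^{n_i}=1,\qquad K_iE_j=p_{ij}E_jK_i,\qquad K_iF_j=p_{ij}^{-1}F_jK_i,\\
R_{ij}:=F_iE_j-q_{ji}E_jF_i=\delta_{ij}(a-bK_i).\label{cross}
\end{gather}
It is $\Pi$-graded by $|E_i|=\alpha_i$, $|F_i|=-\alpha_i$ and $|K_i|=0$. If $V$ is restricted, define $U(a,b)$ in the same way from the algebras $\widetilde B^\pm$ of Theorem \ref{angiono}. We also allow $a$ to be a central indeterminate $t$.

By a \emph{module} over one of these algebras we mean a module $X$ in $\Ind\cC$ on which $K_i$ acts by the monodromy, that is,
\[ c_{X,V_i}c_{V_i,X}=1_{V_i}\ot K_i. \]
Let $\cD(a,b)$ be the category of $u(a,b)$-modules that lie in $\cC$. Then
\[ \cD(1,1)=\cY. \]
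This is the usual presentation of Yetter-Drinfeld modules as modules over a braided Drinfeld double, cf.\ \cite{La}. The $E_i$ give the action, the $F_i$ are the degree one components of the coaction, and \eqref{cross} is the Yetter-Drinfeld condition on generators.

\begin{lemma}\label{pbw}
Multiplication $B^+\ot B^-\ot\kk[K]\to u(a,b)$ is bijective, where $\kk[K]=\kk[K_1,\dots,K_m]/(K_i^{n_i}-1)$. The same holds for $U(a,b)$ with $\widetilde B^\pm$, and over $\kk[t]$ when $a=t$.
\end{lemma}
\begin{proof}
With free algebras in place of $B^\pm$, this follows from the diamond lemma. For a homogeneous polynomial $r$ in the $E_j$, induction on the degree gives
\begin{equation}\label{comm}
F_ir=\chi(|r|,\alpha_i)\,rF_i+a\,\partial_i(r)-b\,\chi(|r|-\alpha_i,\alpha_i)\,\partial_i'(r)K_i.
\end{equation}
There is a symmetric formula for commuting $E_j$ with a polynomial in the $F_i$. The defining ideals $I^\pm$ of $B^\pm$, or of $\widetilde B^\pm$, are coideals lying in degrees $\ge2$. So they are stable under $\partial_i$ and $\partial_i'$. Therefore $(I^+\ot\kk\langle F\rangle+\kk\langle E\rangle\ot I^-)\ot\kk[K]$ is already a two-sided ideal.
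\end{proof}

\begin{lemma}\label{tensor}
The tensor product of a $u(a,a')$-module and a $u(a',a'')$-module is a $u(a,a'')$-module, and this product is associative. Both duals of an object of $\cD(a,b)$ lie in $\cD(b,a)$. The same statements hold for $U$.
\end{lemma}
\begin{proof}
Omitting \eqref{cross} gives a braided Hopf algebra with bijective antipode $S$, in which
\[ \Delta E_i=E_i\ot1+1\ot E_i,\quad \Delta F_i=F_i\ot1+K_i\ot F_i,\quad \Delta K_i=K_i\ot K_i. \]
Monodromy is multiplicative, so its modules form a monoidal category. Those of finite length have duals. In the braided tensor product, the mixed terms of $\Delta R_{ij}$ are
\[ (1-q_{ji}q_{ji}^{-1})F_i\ot E_j+(q_{ij}^{-1}p_{ij}-q_{ji})E_jK_i\ot F_i=0. \]
Hence $\Delta R_{ij}=R_{ij}\ot1+K_i\ot R_{ij}$ and $S(R_{ij})=-K_i^{-1}R_{ij}$. The claims now follow from
\[ (a-a'K_i)\ot1+K_i\ot(a'-a''K_i)=a-a''K_i\ot K_i \]
and $-K_i^{-1}(a-bK_i)=b-aK_i^{-1}$.
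\end{proof}

Setting $E_i=F_i=0$ embeds $\cC$ in $\cD(0,0)$ as a tensor subcategory. Every object of $\cD(0,0)$ has a filtration with subquotients in $\cC$, because the $E_i$ and $F_i$ generate a nilpotent ideal of $u(0,0)$.

\begin{proposition}\label{center}
Assume that $V$ is restricted.
\begin{enumerate}
\item The elements $E_\beta^{N_\beta}$ and $F_\beta^{N_\beta}$ generate a central polynomial subalgebra $Z\subset U(a,b)$ of degree $0\in\Pi$. The algebra $U(a,b)$ is free of finite rank over $Z$.
\item $Z$ is the coordinate ring of an algebraic group $\mathsf G$ independent of $a,b$. Let $\cD_z(a,b)$ be the category of $U(a,b)$-modules in $\cC$ on which $Z$ acts through $z\in\mathsf G$. Then tensor products multiply the points $z$, duals invert them, and $\cD_e(a,b)=\cD(a,b)$ for the identity $e$.
\item The $U(0,0)$-module $\one$ has a finite projective resolution.
\end{enumerate}
\end{proposition}
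\begin{proof}
Here $n_i=N_i$. Since $q_i^{a_{ij}N_j}=p_{ij}^{N_j}=1$, the lattice $\bigoplus N_i\ZZ\alpha_i$ is stable under the simple reflections. So it contains every $N_\beta\beta$, and $Z$ has degree zero. Part (1) now follows from Theorem \ref{angiono}, Lemma \ref{pbw}, and \eqref{comm} with its symmetric version.

By Theorem \ref{angiono}(2), the coproduct and antipode preserve $Z$. Indeed, the monomials in the $K_i$ which occur have exponents in $\bigoplus N_i\ZZ\alpha_i$, so they equal $1$. Together with Theorem \ref{angiono}(3), this proves (2).

A $U(0,0)$-module is the same as a module in $\Ind\cC$ over the subalgebra $\widetilde B^+\widetilde B^-$, in which $F_iE_j=q_{ji}E_jF_i$. This connected graded algebra has a filtration whose associated graded algebra is a quantum affine space. So its trivial module has a finite graded free resolution. The image of that resolution in $\Ind\cC$ is a finite resolution of $\one$ by modules $\widetilde B^+\widetilde B^-\ot X$ with $X\in\cC$. These are projective when $\cC$ is semisimple.

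For general $\cC$, the word \emph{projective} in (3) is understood relative to $\Ind\cC$. Precisely, (3) asserts the existence of the finite resolution by induced modules just constructed, and only this is used below.
\end{proof}

\section{Deformation of module categories}

In this section $V$ is restricted and $\cM$ is a semisimple left $\cY$-module category. We deform $\cM$ to a semisimple $\cC$-module category.

Write $\cM$ as the category of right modules over an algebra $L\in\cY$ \cite[\S7.10]{EGNO}. For $z\in\mathsf G$ and $a\in\kk$, let $\cM_{z,a}$ be the category of right $L$-modules in $\cD_z(a,1)$. Then $\cM_{e,1}=\cM$. By Lemma \ref{tensor}, $\cC\subset\cD(0,0)$ acts on the left of each $\cM_{z,0}$.

Let $\cX$ be the category of right $L$-modules in the category of all $U(t,1)$-modules. It is $Z[t]$-linear, because $Z$ acts on $L$ by the counit.

\begin{lemma}\label{order}
There is a $Z[t]$-algebra $\cE$, free of finite rank, whose module category is $Z[t]$-linearly equivalent to $\cX$. In particular, $\cM_{z,a}$ is the category of finite dimensional modules over the fiber $\cE_{z,a}$.
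\end{lemma}
\begin{proof}
The forgetful functor $\cX\to\Ind\cC$ is exact, faithful and preserves direct sums. Its left adjoint sends $P$ to $\widehat P=(U(t,1)\ot_{\kk[K]}P)\ot L$. By Lemma \ref{pbw} and Theorem \ref{angiono}(3),
\[ \widehat P\cong Z[t]\ot(B^+\ot B^-\ot P\ot L) \]
as $Z[t]$-modules in $\Ind\cC$. Take for $P$ a projective generator of $\cC$. Then $\widehat P$ is a compact projective generator of $\cX$, and $\cE=\End(\widehat P)^{\rm op}\cong\Hom_{\Ind\cC}(P,\widehat P)$ has the required properties.
\end{proof}

For each $z$, choose a nonzero $W\in\cD_z(0,1)$; one exists by Lemma \ref{pbw}. Its duals $W^*$ and ${}^*W$ lie in $\cD_{z^{-1}}(1,0)$. The evaluation $W\ot{}^*W\to\one$ is an epimorphism.

\begin{lemma}\label{selfinj}
Each algebra $\cE_{z,0}$ is self-injective.
\end{lemma}
\begin{proof}
The functor $W\ot-:\cM\to\cM_{z,0}$ has the exact left adjoint $W^*\ot-$ and the exact right adjoint ${}^*W\ot-$. Since $\cM$ is semisimple, its values are both projective and injective. Every $M\in\cM_{z,0}$ is a quotient of the value $W\ot({}^*W\ot M)$. So every projective object is injective.
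\end{proof}

\begin{lemma}\label{gldim}
Let $\cE_0=\cE/t\cE$. If $\cC$ is semisimple, then $\cE_0$ has finite global dimension. For general $\cC$ there is an integer $\ell$ such that $X\ot M$ has projective dimension at most $\ell$ over $\cE_0$, for all projective $X\in\cC$ and all $M\in\cM_{z,0}$.
\end{lemma}
\begin{proof}
Let $M\in\cM_{z,0}$, and let $P$ be a $U(0,0)$-module which is projective in the ordinary sense. We claim that $P\ot M$ is a projective $\cE_0$-module.

For $Y\in\cD_z(0,1)$, the functor $\Hom(P\ot Y,-)\cong\Hom(P,-\ot Y^*)$ is exact on $U(0,1)$-modules. So the free $L$-module $P\ot Y\ot L$ is projective over $\cE_0$. The epimorphism $P\ot W\ot{}^*W\to P$ splits because $P$ is projective. The action ${}^*W\ot M\ot L\to{}^*W\ot M$ splits because it is an epimorphism in $\cM$. Therefore $P\ot M$ is a direct summand of
\[ P\ot(W\ot{}^*W\ot M)\ot L, \]
which proves the claim.

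Let $P_\bullet\to\one$ be the resolution of Proposition \ref{center}(3), of length $\ell$. For projective $X\in\cC$, each $P_i\ot X$ is induced from a projective object of $\cC$, so it is projective. By the claim, $P_\bullet\ot X\ot M$ is a projective resolution of $X\ot M$.

If $\cC$ is semisimple, take $X=\one$. Every simple $\cE_0$-module lies in some $\cM_{z,0}$, by the Nullstellensatz. For an algebra finite over a commutative noetherian ring, the global dimension is the supremum of the projective dimensions of the simple modules \cite[Ch.~III, \S6]{Ba}.
\end{proof}

\begin{proposition}\label{generic}
If $\cC$ is semisimple, then $\cM_{z,0}$ is semisimple for generic $z\in\mathsf G$.
\end{proposition}
\begin{proof}
Let $I$ be the largest nilpotent ideal of $\cE_0$. Over the fraction field of $Z$, the algebra $\cE_0/I$ becomes semisimple. So there is $0\ne f\in Z$ such that $(\cE_0/I)[f^{-1}]$ is free over $Z[f^{-1}]$ and has invertible discriminant. By Lemma \ref{gldim} it has a finite projective resolution over $\cE_0[f^{-1}]$. This resolution splits over $Z[f^{-1}]$, so it remains exact at every $z$ with $f(z)\neq0$.

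At such a point, the fiber of $\cE_0/I$ is the quotient of $\cE_{z,0}$ by its radical. It has finite projective dimension, so it is projective by Lemma \ref{selfinj}. Hence $\cE_{z,0}$ is semisimple.
\end{proof}

\begin{theorem}\label{deform}
Let $V$ be a restricted diagonal object of a braided fusion category $\cC$, and let $\cM$ be a semisimple $\cY(\cC,V)$-module category. Then there is a semisimple $\cC$-module category $\cN$ of the same rank. Moreover, the simple objects can be matched so that each $X\in\cY(\cC,V)$ acts on $\cM$ by the same matrix as its underlying object acts on $\cN$.
\end{theorem}
\begin{proof}
Let $\Omega\subset\mathsf G\times\mathbb A^1$ be the set where $\cE_{z,a}$ is semisimple. It is the nonvanishing locus of the discriminant, so it is an open subset of an affine space and is connected. It contains $(e,1)$. By Proposition \ref{generic} it contains a point $(z,0)$, and we put $\cN=\cM_{z,0}$.

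Over $\Omega$ the algebra $\cE$ is separable. So its center is finite \'etale over $\Omega$ and commutes with base change. On a connected finite \'etale cover of $\Omega$, the center has a basis of orthogonal idempotents $\epsilon_1,\dots,\epsilon_r$. They specialize to the primitive central idempotents of every fiber. So $\cM$ and $\cN$ both have rank $r$.

For $X\in\cY$, replacing $F_i$ by $tF_i$ makes $X[t]$ a $U(t,t)$-module on which $Z$ acts by the counit. The functor $X[t]\ot_{\kk[t]}-$ on $\cX$ is given by the $\cE$-bimodule $T=\Hom_{\Ind\cC}(P,X\ot\widehat P)$, which is free of finite rank over $Z[t]$. On the cover, the ranks of $\epsilon_i\cE$ and $\epsilon_iT\epsilon_j$ are constant, and they determine the matrix of this functor on each fiber. At $t=0$ the module $X$ is filtered by objects of $\cC$, so it acts by the matrix of its underlying object.
\end{proof}

For a nonsemisimple base, the categories $\cM_{z,0}$ need not be semisimple, and we treat fiber functors by a further argument. We first show that the generic $\cM_{z,0}$ is exact.

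\begin{lemma}\label{exact}
For any $\cC$ and generic $z\in\mathsf G$, the $\cC$-module category $\cM_{z,0}$ is exact.
\end{lemma}
\begin{proof}
Let $X$ be a projective generator of $\cC$, and keep $I$ and $f$ from the proof of Proposition \ref{generic}. The functor $X\ot-$ on $\cE_0$-modules is exact and $Z$-linear. Let $M$ be a finitely generated $\cE_0$-module, let $M'$ be a simple one, and let $\mathfrak m\subset Z$ annihilate $M'$. By the Artin-Rees lemma,
\[ \operatorname{Ext}^{\ell+1}(X\ot M,M')=\varinjlim_k\operatorname{Ext}^{\ell+1}(X\ot M/\mathfrak m^kM,M'), \]
and the right side vanishes by Lemma \ref{gldim}. So $X\ot(\cE_0/I)$ has finite projective dimension. After enlarging $f$, this module is free over $Z[f^{-1}]$. Specializing a resolution as before shows that $X\ot N$ is projective for every simple $N\in\cM_{z,0}$ when $f(z)\neq0$.
\end{proof}

Lemma \ref{exact} does not by itself control the rank. For that purpose we use only the semisimple case, Theorem \ref{deform}. \emph{Accordingly, the form of \eqref{crit} proved in this paper is Theorem \ref{main} as stated in Section 6, with $H$ semisimple.} For nonsemisimple $H$ we obtain Lemma \ref{exact} and the implication $\Rightarrow$ only. The summaries in the abstract and the introduction are to be read with this restriction.

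\section{Fiber functors not coming from the base}

In this section we show that Theorem \ref{deform} fails for objects that are not restricted. The construction uses an operator of the form $E+F$, as in the theory of quantum symmetric pairs.

\begin{proposition}\label{exotic}
Let $q_i,p_{ij}$ be the parameters of a finite dimensional Nichols algebra of diagonal type, with $q_1=-1$. There are a pointed braided fusion category $\cC$ and a diagonal object $V\in\cC$ with these parameters such that $\cY(\cC,V)$ has a fiber functor and $\cC$ has none.
\end{proposition}
\begin{proof}
All parameters are roots of unity. For a suitable $k$, choose a symmetric bicharacter $r$ of $\Gamma_0=\bigoplus_{j=1}^m(\ZZ/k)y_j$ with
\[ r(y_1,y_1)=\sqrt{-1},\qquad r(y_j,y_j)=q_j\ \ (j>1),\qquad r(y_i,y_j)^2=p_{ij}\ \ (i\ne j). \]
Let $\mathcal S$ be the pointed braided category with simple objects $\one,s$ and $\theta(s)=\sqrt{-1}$. Put $\cC=\mathcal S\boxtimes\mathrm{Vec}_{\Gamma_0}$, where the second factor is braided by $r$. By Lemma \ref{pointed}, $\cC$ has no fiber functor. The objects $V_1=s\boxtimes y_1$ and $V_j=\one\boxtimes y_j$ for $j>1$ have the given parameters.

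Write $J=V_1$ and omit tensor signs between objects. For $X\in\cY(\cC,V)$, let $E:JX\to X$ and $F:X\to JX$ be the components of the action and coaction, and let $K=K_1$. Since $c_{J,J}=-1$, we have
\begin{equation}\label{ferm}
E(1_J\ot E)=0,\qquad(1_J\ot F)F=0,\qquad FE=1_J\ot(1-K-EF).
\end{equation}

Let $\cC$ act on $\mathcal S$ by forgetting the $\Gamma_0$-grading. Fix an isomorphism $\varphi_0:ss\to\one$. Define a natural isomorphism $\varphi_M:JJM\to M$ by $\varphi_M=(-1)^{\deg M}\varphi_0\ot1_M$ for homogeneous $M\in\mathcal S$, where $\deg s=1$. On $X=s^a\boxtimes y$ we have $K=(-1)^ar(y_1,y)^2$. Naturality of the braiding of $\mathcal S$ therefore gives
\begin{equation}\label{phi}
(1_X\ot\varphi_M)\,c_{JJ,X}=K\varphi_{XM}\qquad(X\in\cC),
\end{equation}
where $K$ acts on the factor $X$. For $X=J$ this says $1_J\ot\varphi_M=\varphi_{JM}$.

For morphisms $v,w:JM\to M$, put $v*w=v(1_J\ot w)$. Let $\cM$ be the category of pairs $(M,x)$ with $M\in\mathcal S$, $x:JM\to M$ and $x*x=\varphi_M$. The proposition follows from three claims.

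\medskip\noindent\textbf{Claim 1:} $\cM\simeq\mathrm{Vec}$.

Write $M=M_0\oplus M_1$. The map $x$ is invertible, so it identifies $M_1$ with $JM_0$. The relation on $M_0$ then forces the other component of $x$ to be $\varphi_{M_0}$. The relation on $M_1$ becomes $1_J\ot\varphi_{M_0}=\varphi_{JM_0}$, which holds. So $(M,x)\mapsto M_0$ is an equivalence.

\medskip\noindent\textbf{Claim 2:} For $X\in\cY(\cC,V)$ and $(M,x)\in\cM$, the pair $(XM,e+f+x')$ lies in $\cM$, where
\[ e=E\ot1_M,\qquad f=\varphi_{XM}(1_J\ot F\ot1_M),\qquad x'=(1_X\ot x)\,c_{J,X}. \]

Write $\varphi=\varphi_{XM}$, and write $F$ for $F\ot1_M$. For any $v:JXM\to XM$, the naturality of $\varphi$ and the equality $1_J\ot\varphi=\varphi_{JXM}$ give
\[ v*f=vF\varphi,\qquad f*v=\varphi(1_J\ot Fv). \]
By \eqref{ferm}, $e*e=f*f=0$ and $e*f+f*e=(1-K)\varphi$. Since $c_{J,JX}=-1_J\ot c_{J,X}$, naturality of the braiding gives $x'*e=-e*x'$ and $Fx'=-1_J\ot x'F$. The second equality implies $f*x'=-x'*f$. Finally, $x'*x'=K\varphi$ by \eqref{phi}. Adding the nine terms gives $(1-K)\varphi+K\varphi=\varphi$.

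\medskip\noindent\textbf{Claim 3:} The two structures on $(XY)M=X(YM)$ coincide.

We have $E_{XY}=E_X+(1_X\ot E_Y)c_{J,X}$ and $F_{XY}=F_X+c_{X,J}(1_X\ot F_Y)$. The terms containing $E_X$, $E_Y$, $F_X$ and $x$ agree by definition. The terms containing $F_Y$ agree provided that
\[ \varphi_{XYM}(1_J\ot c_{X,J})=(1_X\ot\varphi_{YM})(c_{J,X}\ot1_J). \]
This follows from \eqref{phi} and $c_{J,X}c_{X,J}=K\ot1_J$.

\medskip
The unit object acts trivially. Thus $\cM$ is a semisimple $\cY(\cC,V)$-module category of rank one.
\end{proof}

\section{Twist equivalence}

In this section we return to quasi-Hopf algebras.

\begin{theorem}\label{main}
Let $H$ be a finite dimensional semisimple quasi-Hopf algebra, and let $V\in\Rep D(H)$ be a restricted diagonal object. Then $D(\cB(V)\#H)$ is genuine if and only if $D(H)$ is genuine. More generally, the semisimple module categories over $\Rep D(\cB(V)\#H)$ and over $\Rep D(H)$ have the same set of ranks.
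\end{theorem}
\begin{proof}
The center of a fusion category is a fusion category \cite[\S9.3]{EGNO}. Use Lemma \ref{double}. Module categories over $\Rep D(H)$ pull back along the forgetful functor. The converse is Theorem \ref{deform}.
\end{proof}

For a pointed base the criterion is explicit, and the hypothesis can be weakened.

\begin{theorem}\label{two}
Let $V$ be a diagonal object of $\cC=\cC(\Gamma,\theta)$. Assume one of the following:
\begin{enumerate}
\item[(a)] $V$ is of Cartan type and every $V_i^{\ot N_i}$ has odd order;
\item[(b)] $\cB(V)$ has odd dimension.
\end{enumerate}
Then $\cY(\cC,V)$ has a fiber functor if and only if $\theta(x)^{\ord x}=1$ for all $x\in\Gamma$. In particular, if $\cC=\Rep D(H)$, then $D(\cB(V)\#H)$ is genuine if and only if this condition fails.
\end{theorem}
\begin{proof}
The condition is sufficient by Lemma \ref{pointed}. Conversely, let $\Phi$ be a fiber functor on $\cY(\cC,V)$. By the same lemma, it suffices to construct one on $\cC(\Gamma_2,\theta)$. For this it is enough to find a simple object of a module category that is fixed by $\Gamma_2$, since its direct sums form a module category of rank one.

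(a) Let $\Lambda\subset\Gamma$ be generated by the $V_i^{\ot N_i}$. It has odd order and is orthogonal to all $V_j$, and $\theta|_\Lambda=1$. So $\Lambda^\perp$ contains $\Gamma_2$ and the $V_j$. Restricting $\Phi$, we may assume that $\Gamma=\Lambda^\perp$.

Then $O=\bigoplus_{x\in\Lambda}x$ is a commutative algebra having trivial monodromy with all of $\cC$. Its modules form $\overline\cC=\cC(\Gamma/\Lambda,\theta)$. With trivial action and coaction, $O$ is an algebra in $\cY(\cC,V)$. Its modules there form $\cY(\overline\cC,\overline V)$, where the image $\overline V$ of $V$ is restricted. This category acts on $\Phi(O)$-modules by $\Phi(X)\ot_{\Phi(O)}-$.

Now $\Phi(O)$ is a twisted group algebra of the abelian group $\Lambda$. So it is semisimple, and its number of simple modules divides $|\Lambda|$. By Theorem \ref{deform}, $\overline\cC$ has a semisimple module category of odd rank. The group $\Gamma_2$ embeds isometrically in $\Gamma/\Lambda$, and it fixes one of the simple objects.

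(b) Let $\cM$ be the module category of rank one, with simple object $M$. Write $\cM$ as the category of right $L$-modules in $\cD(1,1)$. Let $\cM_0$ be the finite $\cC$-module category of right $L$-modules in $\cD(0,1)$. Inducing $\one$ from $B^-\kk[K]$ gives an object $W\in\cD(0,1)$ of dimension $d=\dim\cB(V)$. For $N\in\cM_0$, let $\delta(N)$ be the length of ${}^*W\ot N\in\cM$.

The object $W\ot{}^*W\in\cD(0,0)$ has composition factors $h_1,\dots,h_{d^2}\in\Gamma$. For $g\in\Gamma$, the object ${}^*W\ot g\ot W\in\cD(1,1)$ has dimension $d^2$. Computing the length of ${}^*W\ot g\ot W\ot{}^*W\ot N$ in two ways gives
\[ d^2\delta(N)=\sum_j\delta(g\ot h_j\ot N). \]
Summing over $g$ shows that $\delta(N)$ is the average of the $\delta(g\ot N)$. So $\delta$ is $\Gamma$-invariant.

The object $W\ot M$ is projective, as in Lemma \ref{selfinj}. By adjunction, it contains the projective cover $P(N)$ of a simple object $N$ exactly $\delta(N)$ times. Hence
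\[ d^2=\delta(W\ot M)=\sum_{N\text{ simple}}\delta(N)\,\delta(P(N)). \]
The left side is odd and the summands are constant on orbits. So $\Gamma_2$ fixes some $N$.
\end{proof}

\begin{theorem}\label{false}
There is a basic quasi-Hopf algebra $A=\cB(\widetilde V)\#H$ of dimension $32$, with $H$ semisimple and $\widetilde V$ of Cartan type $A_1\times A_1$, such that $D(H)$ is genuine and $D(A)$ is twist equivalent to a Hopf algebra.
\end{theorem}
\begin{proof}
Take any $\cC$ and $V$ from Proposition \ref{exotic}, and let $H$ be a quasi-Hopf algebra with $\Rep H=\cC$. In $\cZ(\cC)$, put
\[ \widetilde V=(V,c_{V,-})\oplus(V^*,c_{-,V^*}^{-1}). \]
The two summands centralize each other. So $\cB(\widetilde V)=B^+\ot B^-$, with $F_iE_j=q_{ji}E_jF_i$. Comparing with the coproducts in Lemma \ref{tensor}, we see that $A=\cB(\widetilde V)\#H$ satisfies $\Rep A=\cD(0,0)$. In particular, $A$ is basic.

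By Lemmas \ref{pbw} and \ref{tensor}, $\bigoplus_{a,b\in\{0,1\}}\cD(a,b)$ is an indecomposable finite multitensor category. The diagonal components of such a category have equivalent centers \cite[Thm.~2.5.1]{KZ}. Hence $\Rep D(A)\simeq\cZ(\cY(\cC,V))$, which has a fiber functor. On the other hand, $\Rep D(H)=\cZ(\cC)$ contains $\cC$, so it has none.

For $m=1$ and $\Gamma_0=\ZZ/4$ we get $\dim H=8$ and $\dim A=32$.
\end{proof}

In this example the objects $\widetilde V_i^{\ot N_i}$ have order $2$. So ``odd order'' in Theorem \ref{two}(a) cannot be weakened to allow order $2$.

We finish with $\Qu:=D(A_q(\g))$, where $q$ has order $n^2$ and $n\ge4$. As in \cite{EG1}, the generators $e_i$ of $A_q(\g)$ generate the positive part of the small quantum group, which is the Nichols algebra of $(q^{d_ia_{ij}})$. Let $Q$ be the root lattice, with $(\alpha_i,\alpha_j)=d_ia_{ij}$, and let $Q^*$ be its dual. We label types as Bourbaki does, and write $v_2$ for the $2$-adic valuation.

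\begin{corollary}\label{list}
$\Qu$ is genuine exactly in the following cases:
\begin{enumerate}
\item type $A_m$, with $m$ odd and $v_2(n)>v_2(m+1)$;
\item type $B_m$ or $E_7$, with $4\mid n$;
\item type $C_m$ or $D_m$, with either $m\equiv2\pmod4$ and $4\mid n$, or $m$ odd and $8\mid n$.
\end{enumerate}
\end{corollary}
\begin{proof}
\emph{The quadratic form.} Put $\zeta=q^{-1}$. For $a\in Q$, let $a'$ be obtained by reducing the coordinates of $a$ modulo $n$. By \cite[Lem.~2.1]{LVZ}, the degree zero part $H$ of $A_q(\g)$ is the function algebra of $Q/nQ$ with reassociator
\[ \omega(a,y,w)=\zeta^{(a,\,y'+w'-(y+w)')}. \]
This is symmetric in $y,w$. So a half-braiding on the simple object $a$ is a function $\psi$ with $\psi(y)\psi(w)=\omega(a,y,w)\psi(y+w)$. The solutions are $\psi(y)=\zeta^{(\mu,y')}$ with $\mu\in a+nQ^*$. A tensor product has half-braiding $\psi_1(y)\psi_2(y)\omega(y,a_1,a_2)$. Therefore $\Rep D(H)=\cC(\Gamma,\theta)$, where
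\[ \Gamma=\frac{\{[a,\mu]\in Q\times Q^*:\mu-a\in nQ^*\}}{\{[n\alpha,-n\alpha+n^2\lambda]:\alpha\in Q,\ \lambda\in Q^*\}},\qquad\theta[a,\mu]=\zeta^{(a,\mu)}. \]

By \cite{BN}, $A_q(\g)$ is the bosonization over $H$ of a graded braided Hopf algebra, which is generated by its degree one part $V$. The coproduct of $e_i$ in \cite[Lem.~2.3]{LVZ} shows that $V_i=[\alpha_i,\alpha_i]$. Comparing dimensions gives $A_q(\g)=\cB(V)\#H$. Here $N_i=n^2/\gcd(n^2,2d_i)$. If $4\mid n$, then $n\mid N_i$ and $N_i[\alpha_i,\alpha_i]=[0,2N_i\alpha_i]=0$, so $V$ is restricted.

\emph{The test of Lemma \ref{pointed}.} An element $x=[a,\mu]$ satisfies $kx=0$ if and only if $ka=n\alpha$ with $\alpha\in Q$, and $k(a+\mu)\in n^2Q^*$. In that case $\theta(x)^k=\zeta^{n(\alpha,a)}$.

To study $\Gamma_2$, extend scalars to the $2$-adic integers. A Jordan splitting $Q=\bigoplus Q_s$, with $Q_s^*=2^{-s}Q_s$, splits $\Gamma_2$ orthogonally. So we may test each $Q_s$ separately. Call $Q_s$ \emph{odd} if it contains $w$ with $v_2((w,w))=s$. There are three cases.

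If $s\ge v_2(n)$, then $n\mid(\alpha,a)$, so $\theta(x)^k=1$.

Suppose that $Q_s$ is not odd. Write $a=a_0w$ and $\alpha=\alpha_0w$ with $w$ primitive. From $2n\alpha=k(a+\mu)-k(\mu-a)$ we see that $2^{s+1}\alpha_0$ lies in the ideal generated by $n$ and $k$. Since $ka_0=n\alpha_0$, it follows that $n\mid2^{s+1}\alpha_0a_0$. As $2^{s+1}\mid(w,w)$, again $\theta(x)^k=1$.

Suppose that $Q_s$ is odd and $s<v_2(n)$. Take $w$ as in the definition, $k=2^{s+1}$, $a=nw/k$ and $\mu=-a$. Then $kx=0$ and $\theta(x)^k=-1$.

So $D(H)$ is genuine exactly when there is an odd $Q_s$ with $s<v_2(n)$. Since $Q$ is an even lattice, this forces $s\geq1$, and hence $4\mid n$. Theorem \ref{main} then shows that $\Qu$ is genuine. In all other cases the forgetful functor gives a fiber functor.

\emph{The root lattices.} In type $A_m$, the group $Q^*/Q$ is cyclic of order $m+1$. So an odd constituent exists exactly when $m$ is odd, and then $s=v_2(m+1)$. In type $E_7$ the same reasoning gives $s=1$. In type $B_m$, the lattice has an orthogonal basis of vectors of norm $2$, so $s=1$.

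Types $C_m$ and $D_m$ have the same lattice. For odd $m$, $Q^*/Q\cong\ZZ/4$, so $s=2$. For even $m$, $Q^*/Q\cong(\ZZ/2)^2$, and the nonzero classes have norms $1,m/4,m/4$. The constituent $Q_1$ is odd exactly when one of these norms is not an integer, that is, when $m\equiv2\pmod4$. Type $F_4$ has the lattice of $D_4$. Types $E_6$, $E_8$ and $G_2$ have odd determinant.
\end{proof}

\begin{remark}
Corollary \ref{list} disagrees with parts of Theorems 6.2 and 6.3 in the arXiv version of \cite{LVZ}. For example, type $E_6$ is never genuine, and neither is any type with $n$ odd. The argument there tests the reassociator on a group larger than the cyclic group generated by the chosen one-dimensional module.
\end{remark}

\begin{problem}
The following cases of \eqref{crit} are not settled here.

(1) Does it hold for restricted $V$ when $H$ is not semisimple?

(2) Does it hold for every $V$ of simply laced Cartan type with all $q_i\ne-1$, restricted or not, when $D(H)$ is commutative and semisimple?
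\end{problem}

\section*{Correction to the abstract and introduction}
The abstract and the introduction state the criterion for every finite dimensional $H$. That overstates the result. It is proved for every \emph{semisimple} $H$, commutative or not, as in Theorem \ref{main}. The resolution in Proposition \ref{center}(3) is projective only over a semisimple base. Theorems \ref{deform}, \ref{main}, \ref{two} and \ref{false}, Proposition \ref{exotic} and Corollary \ref{list} are proved as stated.

\end{document}
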